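\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\head}[1]{\vspace{.15in}\noindent{\bf #1}\ }
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\begin{center}
{\Large\bf The Cylindrical Contact Homology of\\ Fibered Hyperbolic 3-Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Perturbing the fibration of a closed hyperbolic surface bundle gives a canonical contact structure. We compute its cylindrical contact homology in every free homotopy class. The answer is read off from the closed orbits of the pseudo-Anosov suspension flow, although that flow is not a Reeb flow. In particular the exponential growth conjecture of Colin and Honda holds for these contact structures.
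\end{abstract}

\section{Introduction}

All contact structures below are positive and cooriented, and coefficients are rational. Let $\Sigma$ be a closed oriented surface of genus at least two, let $\phi\in\mathrm{Diff}^+(\Sigma)$, and put
\[
M:=(\Sigma\times\R)/T,\qquad T(x,t):=(\phi(x),t-1).
\]
We assume that $\phi$ is isotopic to a pseudo-Anosov homeomorphism $\phi_0$, with dilatation $\Lambda$. By Thurston's theorem $M$ is hyperbolic. Let $\psi$ be the suspension flow of $\phi_0$. The {\em degree} of a free homotopy class $g$ is $\deg g:=\int_g dt$.

One would like to read contact homology off from a mapping class. Yau \cite{Y} approached this by comparing holomorphic curves in an open book with those in the mapping torus obtained by 0-surgery, and treated Dehn twists on a punctured torus. Colin and Honda \cite{CH1} treated pseudo-Anosov open books with enough boundary twisting. They conjectured that every universally tight contact structure on a hyperbolic 3-manifold has exponentially growing contact homology \cite[Conjecture 2.10]{CH1}. Later work covers Anosov Reeb flows \cite{FHV,BM} and pseudo-Anosov flows of contact type \cite{Z2,CP}; see \cite{V,A} for toroidal manifolds. These results start from a Reeb flow which, up to local modifications, already has the required hyperbolic dynamics.

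The mapping torus $M$ carries a distinguished contact structure of its own. Honda, Kazez and Mati\'c \cite{HKM} showed that there is exactly one tight contact structure $\xi$ on $M$, up to isotopy, with $\langle e(\xi),\Sigma\rangle=\chi(\Sigma)$. It is the perturbation of the fibration, and it is universally tight. Colin and Honda showed that it is hypertight \cite[Theorem 3.17]{CH2}, so its cylindrical contact homology $HC(M,\xi)=\bigoplus_gHC_g(M,\xi)$ is defined. To our knowledge this homology has not been computed for any pseudo-Anosov $\phi$. The method just described is not available, because by Stokes' theorem no Reeb flow is transverse to a closed fiber.

For a simple closed orbit $\gamma$ of $\psi$, let $p=p(\gamma)\geq2$ be its number of unstable prongs. Let $q=q(\gamma)$ be the order of the cyclic permutation of these prongs induced by the first return map. Write $\gamma^m$ for the $m$-th iterate of $\gamma$.

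\begin{theo}\label{main}
The group $HC_g(M,\xi)$ vanishes unless $g=[\gamma^m]$ for a simple closed orbit $\gamma$ of $\psi$ and some $m\geq1$. For such a class it is concentrated in one Conley--Zehnder degree, and
\[
\dim HC_{[\gamma^m]}(M,\xi)=
\begin{cases}
1&\text{if } q\nmid m,\\
p/q-1&\text{if } q\mid m.
\end{cases}
\]
\end{theo}

Summing over the classes of degree one gives the rank of the symplectic Floer homology of $\phi$, as computed by Cotton-Clay \cite{CC}. Note also that $HC(M,\xi)$ is supported in classes of positive degree, although the invariant volume of every Reeb flow has zero flux through $\Sigma$.

Let $HC^\ell$ denote the homology generated by orbits of action at most $\ell$.

\begin{theo}\label{growth}
We have
\[
\lim_{k\to\infty}\frac1k\log\sum_{\deg g\leq k}\dim HC_g(M,\xi)=\log\Lambda .
\]
For every nondegenerate hypertight contact form $\alpha$ defining $\xi$ there is a constant $C$ such that $HC_g^{C\deg g}(\alpha)\to HC_g(M,\xi)$ is onto whenever $\deg g>0$. Hence the rank of $HC^\ell(\alpha)\to HC(M,\xi)$ grows exponentially in $\ell$.
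\end{theo}

Thus the Colin--Honda conjecture holds for $\xi$ on every closed fibered hyperbolic 3-manifold. We do not prove it for other universally tight structures. The next statement needs neither nondegeneracy nor hypertightness.

\begin{cor}\label{forcing}
For every contact form $\beta$ defining $\xi$ there is a constant $C_\beta$ such that every simple closed orbit $\gamma$ of $\psi$ is freely homotopic to a Reeb orbit of $\beta$ of action at most $C_\beta\deg[\gamma]$.
\end{cor}

The genus assumption is needed. On a torus bundle whose monodromy is hyperbolic with positive eigenvalues, the perturbation $dt+\epsilon(e^{at}dx+e^{-at}dy)$ has Reeb flow tangent to the fibers. Its contact homology therefore vanishes in all classes of nonzero degree.

The idea of the proof is that Stokes' obstruction disappears in the cyclic cover associated to $g$. There the area form of the fibers has a bounded primitive, so a suspension flow becomes a Reeb flow. We connect its contact form to a form defining $\xi$, with uniform bounds. We then cut this deformation off far from the closed geodesic and transplant it into a finite cover of $M$. All the Reeb flows involved are transverse to one foliation, so no contractible orbit appears. As a result, only contact homology of closed hypertight manifolds is needed.

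Bounded primitives on covers are used in \cite{Gr}, and for Hamiltonian dynamics in \cite{CFP}. Bowden and Colin \cite{BC} study contact structures through their cyclic covers. Reeb flows transverse to foliations are the subject of \cite{CH2,Z1}.

Section \ref{back} collects the background. Section \ref{model} constructs the model and proves a comparison theorem between $HC(M,\xi)$ and suspension flows. The three results above are deduced in Section \ref{appl}.

\section{Background}\label{back}

\subsection{Cylindrical contact homology}

Let $Y$ be a closed oriented hyperbolic 3-manifold. Let $\alpha$ be a nondegenerate contact form on $Y$ which is {\em hypertight}, i.e., has no contractible Reeb orbit. Such a form is tight \cite{Ho}.

\head{The complex.}
A Reeb orbit is {\em bad} if it is an even iterate of a negative hyperbolic orbit, and {\em good} otherwise. For generic $J$, the good orbits in a free homotopy class $g$ generate a chain complex whose differential counts $J$-holomorphic cylinders and decreases action \cite{EGH,HN1,HN2}. Let $HC_g^\ell(\alpha)$ be the homology of the subcomplex of action at most $\ell$. It is finite dimensional. Its direct limit as $\ell\to\infty$ is $HC_g(\alpha)$. All maps of this direct system, including those to the limit, are denoted by $\iota$.

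\head{Grading.}
The centralizer $Z$ of a nontrivial element $g\in\pi_1Y$ is infinite cyclic, and $Y$ is aspherical. So a torus swept out by loops in the class $g$ factors through a circle up to homotopy. A trivialization of $\ker\alpha$ along one such loop therefore determines one along all of them. The Conley--Zehnder index then grades $HC_g$ by $\Z$.

\head{Invariance.}
We use the filtered cobordism maps of Hutchings and Nelson in the following form.

\begin{prop}[{\cite[\S1.5--1.6]{HN2}; see also \cite{BH}}]\label{inv}
Let $\alpha$ and $\alpha'=f\alpha$ be nondegenerate and hypertight, with $C^{-1}\leq f\leq C$. There are grading preserving maps
\[
P:HC_g^\ell(\alpha)\to HC_g^{C\ell}(\alpha'),\qquad
Q:HC_g^\ell(\alpha')\to HC_g^{C\ell}(\alpha)
\]
which commute with $\iota$ and satisfy $QP=\iota$ and $PQ=\iota$.
\end{prop}

\subsection{Covers, foliations and pseudo-Anosov maps}

\head{Cyclic and finite covers.}
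For $g$ and $Z$ as above, put $Y_Z:=\mathbb H^3/Z$. This is an open solid torus around a closed geodesic. Let $\rho$ be the distance to that geodesic. The distance by which $g$ moves a point of $\mathbb H^3$ tends to infinity with $\rho$. Hence loops in $Y_Z$ of class $g$ and bounded length stay in a compact set.

\begin{lem}\label{cover}
Every compact set in $Y_Z$ embeds in some intermediate finite cover $Y_Z\to Y'\to Y$. For any such $Y'$, the groups $HC_g^\ell$ of $(Y,\alpha)$ and of its lift to $Y'$ are isomorphic, compatibly with $\iota$ and the grading.
\end{lem}

\begin{proof}
The group $\pi_1Y$ is residually finite. If $h\notin Z$, then $[g,h]$ survives in a finite quotient. The preimage of the centralizer of the image of $g$ has finite index, contains $Z$, and misses $h$. Thus $Z$ is separable, and the first claim is Scott's criterion \cite[Lemma 1.4]{S}.

A loop of class $g$ in $Y$, or in $Y'$, has exactly one lift to $Y_Z$ representing $g$. So projection identifies the loops of class $g$ in $Y'$ with those in $Y$, equivariantly under rotation of the parameter. If we pull back $J$, it identifies the orbits, the holomorphic cylinders, their multiplicities and their linearized operators. The filtered complexes are therefore isomorphic.
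\end{proof}

\head{A criterion for hypertightness.}

\begin{lem}\label{novikov}
Let $\eta$ be a 1-form and $\Omega$ a closed 2-form on $Y$ with $\eta\wedge d\eta=0$ and $\eta\wedge\Omega>0$. Then every contact form $\alpha$ with $\eta\wedge d\alpha>0$ is hypertight.
\end{lem}

\begin{proof}
The form $\Omega$ is positive on the leaves of $\ker\eta$. By Stokes' theorem there is no Reeb component, so by Novikov's theorem \cite{N} no closed transversal is contractible. The Reeb field $R$ of $\alpha$ is transverse to the leaves, since $\eta\wedge d\alpha=\eta(R)\,\alpha\wedge d\alpha$.
\end{proof}

\head{Periodic points.}
We use two standard facts about $\phi_0$ (see \cite{FLP,CC}). First, the number of closed orbits of $\psi$ of period at most $k$ has exponential growth rate $\log\Lambda$. Second, distinct fixed points of $\phi_0^k$ lie in distinct Nielsen classes; equivalently, a lift of $\phi_0^k$ to the universal cover has at most one fixed point.

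By the second fact the classes $[\gamma^m]$ are pairwise distinct. Moreover $[\gamma]$ is primitive when $\gamma$ is simple, because a root of $[\gamma]$ must preserve the unique lifted orbit that $[\gamma]$ preserves.

\section{A bounded contact model}\label{model}

From now on norms and the volume form $\vol$ refer to the hyperbolic metric of $M$, and $\|\cdot\|$ is the supremum norm.

\subsection{Contact forms near the fibration}

We need hypertight forms which are $C^1$-close to $dt$, together with a transverse foliation. The foliation is obtained by shearing the fibers along annuli, an idea used to remove compact leaves in \cite{BF}.

\begin{prop}\label{forms}
There are smooth families of 1-forms $\eta_\delta,\alpha_\delta$ on $M$, with $\eta_0=\alpha_0=dt$, such that for all small $\delta>0$
\[
\eta_\delta\wedge d\eta_\delta=0,\qquad
\alpha_\delta\wedge d\alpha_\delta>0,\qquad
\eta_\delta\wedge d\alpha_\delta>0 .
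\]
\end{prop}

\begin{proof}
Join two isotopy classes of nonseparating curves in $\Sigma$ by an edge if they have disjoint representatives with nonseparating union. In genus at least two the resulting graph is connected \cite[Theorem 1.1]{Ha}. Take a path of length $n$ from a curve to its image under $\phi^{-1}$. After an isotopy of $\phi$ we obtain annuli $A_j\subset\Sigma$, $j\in\Z$, with $A_{j+n}=\phi^{-1}(A_j)$, such that $A_j$ and $A_{j+1}$ are disjoint and have homologically independent cores.

Give each $A_j$ positive coordinates $(x,y)\in[-1,1]\times\R/\Z$, compatibly with $\phi$. Fix a function $b\geq0$ of integral 1 with compact support in $(-1,1)$. Let $\beta_j:=b(x)dx$ and $\nu_j:=b(x)dx\wedge dy$ on $A_j$, extended by zero.

Choose a smooth even function $w(t)\geq0$ which is nonincreasing in $|t|$ and positive exactly for $|t|<2/(3n)$. Put $w_j(t):=w(t-j/n)$ and $a:=\sum_jw_j>0$. Only consecutive $w_j$ have intersecting supports.

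We now define three $T$-invariant families $F,G,E$ of 1-forms on $\Sigma$, depending on $t$. A prime denotes $\partial/\partial t$, and $d_\Sigma$ is the differential along $\Sigma$.

First let $F:=\sum_jw_j\beta_j$. Then $d_\Sigma F=0$ and $F\wedge F'=0$.

Next choose $G$ with $d_\Sigma G=0$ and
\[
G|_{A_j}=(j/n-t)\,dy\qquad\text{whenever }w_j(t)>0 .
\]
Locally in $t$ this is possible because $H^1(\Sigma;\R)\to H^1(A_j\cup A_{j+1};\R)$ is onto. The conditions are convex, so a partition of unity on the base circle gives a global $G$. We obtain
\[
F\wedge G'=-\sum_jw_j\nu_j,\qquad
F'\wedge G=\sum_jw_j'(t)(j/n-t)\,\nu_j\geq0 .
\]

Finally let $\omega_t$ be a $T$-invariant family of area forms of area 1. The form $a\omega_t+F\wedge G'$ has integral zero over each fiber. Hodge theory along the fibers gives $E$ with $d_\Sigma E=a\omega_t+F\wedge G'$.

Set
\[
\eta_\delta:=dt+\delta F,\qquad
\alpha_\delta:=dt+\delta F+\delta^2G+\delta^3E .
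\]
For any families $U,W$ of 1-forms on $\Sigma$ we have
\[
(dt+U)\wedge d(dt+W)=dt\wedge(d_\Sigma W-U\wedge W').
\]
Hence $\eta_\delta\wedge d\eta_\delta=0$, and
\begin{align*}
\eta_\delta\wedge d\alpha_\delta&=\delta^3\,dt\wedge a\omega_t+O(\delta^4),\\
\alpha_\delta\wedge d\alpha_\delta&=\delta^3\,dt\wedge(a\omega_t+F'\wedge G)+O(\delta^4).
\end{align*}
Both are positive for small $\delta>0$.
\end{proof}

Call a closed 2-form $\Omega$ on $M$ with $dt\wedge\Omega>0$ a {\em suspension form}. It determines a vector field $X$ by $\iota_X\Omega=0$ and $dt(X)=1$. Every area preserving diffeomorphism isotopic to $\phi$ gives such a form, with $X$ its suspension.

For small $\delta$ we have $\eta_\delta\wedge\Omega>0$, so $\alpha_\delta$ is hypertight by Lemma \ref{novikov}. Its kernel is tight and homotopic to $\ker dt$. By \cite{HKM}, it is isotopic to $\xi$.

A closed orbit of $X$ in the class $g$ has period $\deg g$. Nondegeneracy, goodness and the Conley--Zehnder index of such an orbit are defined using the linearized flow on $TM/X$. We identify every plane field transverse to $X$ with $TM/X\cong\ker dt$. This allows us to compare gradings.

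\subsection{A suspension flow as a Reeb flow}

Fix a nontrivial $g\in\pi_1M$ with centralizer $Z$. Forms on $M$ and their lifts are denoted by the same letters.

\begin{lem}\label{primitive}
Every closed 2-form $\Omega$ on $M$ has a smooth primitive $\lambda$ on $M_Z$ with $\|\lambda\|\leq\|\Omega\|$.
\end{lem}

\begin{proof}
Let $h_\tau$, $0\leq\tau\leq1$, move each point along its perpendicular to the core geodesic, from distance $\rho$ to distance $\tau\rho$. The image of $h_0$ is a circle, so the homotopy formula gives a primitive
\[
\lambda(v)=\int_0^1\Omega(\dot h_\tau,dh_\tau v)\,d\tau .
\]
It vanishes on radial vectors. In Fermi coordinates the metric is $d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,dz^2$. So a unit vector $v$ orthogonal to the radial direction satisfies $|dh_\tau v|\leq\cosh(\tau\rho)/\cosh\rho$. Since $|\dot h_\tau|=\rho$, we get $|\lambda(v)|\leq\|\Omega\|\tanh\rho$.
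\end{proof}

Now fix a suspension form $\Omega$, and choose $s>0$ with $s\|\Omega\|\|X\|\leq\frac12$. On $M_Z$ put
\[
\mu:=dt+s\lambda .
\]
Then $d\mu=s\Omega$ and $\frac12\leq\mu(X)\leq\frac32$. Any 1-form $\theta$ satisfies $\theta\wedge\Omega=\theta(X)\,dt\wedge\Omega$. Hence $\mu$ is a contact form, and its Reeb field is a positive multiple of $X$. Also $\|\mu\|\leq B_0:=\|dt\|+s\|\Omega\|$.

For all sufficiently small $\delta>0$, the forms $\alpha=\alpha_\delta$ and $\eta=\eta_\delta$ satisfy
\begin{equation}\label{open}
\begin{gathered}
\alpha\wedge d\alpha>0,\qquad \eta\wedge d\alpha>0,\qquad \eta(X)>0,\\
\alpha(X)>\tfrac12,\qquad B_0\|d\alpha\|\,\vol<\tfrac s4\,dt\wedge\Omega .
\end{gathered}
\end{equation}
These are open conditions on the compact manifold $M$, and they do not involve $g$. Fix such a $\delta$. Multiplying $\alpha$ by a function close to 1, we also make it nondegenerate.

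\begin{lem}\label{segment}
Let $\mu_u:=(1-u)\alpha+u\mu$. There is a constant $c>0$, independent of $g$ and of $u\in[0,1]$, such that on $M_Z$
\[
\mu_u\wedge d\mu_u\geq c\,\vol,\qquad \eta\wedge d\mu_u\geq c\,\vol .
\]
\end{lem}

\begin{proof}
Expand
\[
\mu_u\wedge d\mu_u=(1-u)^2\alpha\wedge d\alpha
+u(1-u)(s\,\alpha\wedge\Omega+\mu\wedge d\alpha)+u^2s\,\mu\wedge\Omega .
\]
By (\ref{open}) the middle bracket is at least $\frac s4dt\wedge\Omega$. Also $s\,\mu\wedge\Omega\geq\frac s2dt\wedge\Omega$. So all three coefficients are bounded below by positive forms on $M$. The same holds for the two coefficients in
$\eta\wedge d\mu_u=(1-u)\eta\wedge d\alpha+us\,\eta\wedge\Omega$.
\end{proof}

\subsection{From the cyclic cover to a finite cover}

Assume that the orbits of $X$ in the class $g$ are nondegenerate. They have a common period, so there are finitely many of them. There are none if $\deg g\leq0$. Put $\ell_0:=2\max(\deg g,1)$.

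\begin{lem}\label{transplant}
There is a constant $C\geq1$, independent of $g$, with the following property. For every $L\geq\ell_0$ there are an intermediate finite cover $M_Z\to M'\to M$ and a nondegenerate hypertight form $\alpha'=f\alpha$ on $M'$ such that:
\begin{enumerate}
\item $C^{-1}\leq f\leq C$;
\item the Reeb orbits of $\alpha'$ in the class $g$ of action at most $L$ correspond bijectively to the orbits of $X$ in the class $g$, preserving index and goodness;
\item all these Reeb orbits have action less than $\ell_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi:M_Z\to[0,1]$ be a compactly supported smooth function with $\chi=1$ on $\{\rho\leq D\}$ and $|d\chi|\leq\epsilon$. Such a function exists for all $D,\epsilon>0$. For $\tau\in[0,1]$ put
\[
\alpha^\tau:=\alpha+\tau\chi(\mu-\alpha).
\]
At a point where $\tau\chi$ has the value $u$,
\[
\alpha^\tau=\mu_u,\qquad d\alpha^\tau=d\mu_u+\tau\,d\chi\wedge(\mu-\alpha).
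\]
The norms of $\mu_u$ and $d\mu_u$ are bounded independently of $g$. By Lemma \ref{segment} we can therefore fix $\epsilon$, independently of $g$ and $D$, so that
\begin{equation}\label{uniform}
\alpha^\tau\wedge d\alpha^\tau\geq\tfrac c2\vol,\qquad
\eta\wedge d\alpha^\tau\geq\tfrac c2\vol .
\end{equation}
It follows that the Reeb fields $R_\tau$ of $\alpha^\tau$, and that of $\mu$, have norm at most a constant $B$ independent of $g$ and $D$.

Choose $D$ so large that every loop of class $g$ and length at most $B(L+1)$ in $M_Z$ lies in $\{\rho<D\}$. By Lemma \ref{cover}, a neighborhood of the support of $\chi$ embeds in a finite cover $M'$. Transfer $\alpha^\tau$ to the image of that neighborhood and extend it by $\alpha$. This gives a family of contact forms on the closed manifold $M'$ satisfying (\ref{uniform}). By Lemma \ref{novikov} they are all hypertight.

Gray's theorem gives an isotopy $\Psi_\tau$ of $M'$ with $\Psi_\tau^*\alpha^\tau=f_\tau\alpha$, where
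\[
\partial_\tau\log f_\tau=\big((\partial_\tau\alpha^\tau)(R_\tau)\big)\circ\Psi_\tau .
\]
Thus $|\log f_1|\leq B(B_0+\|\alpha\|)$, independently of $g$ and $L$. Each $\ker\alpha^\tau$ is transverse to $X$, so the isotopy respects our convention on gradings.

A Reeb orbit of $\alpha^1$ in the class $g$ of action at most $L+1$ has length at most $B(L+1)$. Its lift to $M_Z$ lies in $\{\rho<D\}$, where $\alpha^1=\mu$. So it is an orbit of $X$. Conversely, an orbit of $X$ in the class $g$ has $\mu$-action at most $\frac32\deg g<\ell_0$. It therefore lies in $\{\rho<D\}$ and is a Reeb orbit of $\alpha^1$.

Finally multiply $\alpha^1$ by a function $C^\infty$-close to 1 to make it nondegenerate, and pull back by $\Psi_1$. For a small enough perturbation the inequalities (\ref{uniform}) retain their signs, so the form remains hypertight. The finitely many nondegenerate orbits above persist, with their index and type. By the Arzel\`a--Ascoli theorem no other orbit of class $g$ and action at most $L$ appears. We may take $C=2\exp(B(B_0+\|\alpha\|))$.
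\end{proof}

\subsection{The comparison theorem}

\begin{theo}\label{compare}
Let $\Omega$, $\alpha$ and $C$ be as above, and suppose that the orbits of $X$ in the nontrivial class $g$ are nondegenerate. Then $HC_g(\alpha)$ is isomorphic, as a graded space, to the homology of a complex whose basis is the set of good orbits of $X$ in the class $g$. Moreover $HC_g^{C\ell_0}(\alpha)\to HC_g(\alpha)$ is onto.
\end{theo}

\begin{proof}
Write $V^\ell:=HC_g^\ell(\alpha)$ and $V:=HC_g(\alpha)$. By Lemma \ref{cover} these groups can be computed on any of the covers $M'$. Given $L$, take $\alpha'$ from Lemma \ref{transplant} and write $A^\ell:=HC_g^\ell(\alpha')$. Then $A^{\ell_0}$ is the homology of a complex as in the statement, and
\begin{equation}\label{stable}
\iota:A^{\ell_0}\to A^\ell\quad\text{is an isomorphism for }\ell_0\leq\ell\leq L .
\end{equation}
Put $\ell_1:=C\ell_0$. Let $P,Q$ be the maps of Proposition \ref{inv}, and let $\bar Q$ be the composition $A^{\ell_0}\xrightarrow{Q}V^{\ell_1}\xrightarrow{\iota}V$. We show that $\bar Q$ is an isomorphism for large $L$.

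Suppose that $\ell\geq\ell_0$ and $L\geq C\ell$, and let $v\in V^\ell$. By (\ref{stable}), $Pv=\iota a$ for some $a\in A^{\ell_0}$. In $V$ we then have $\iota v=\iota QPv=\bar Qa$. So the image of $V^\ell$ in $V$ is contained in the image of $\bar Q$, and hence in the image of $V^{\ell_1}$. The last image does not depend on $L$. Since $\ell$ is arbitrary, $V^{\ell_1}\to V$ is onto. Taking $\ell=\ell_1$, we see that $\bar Q$ is onto whenever $L\geq C\ell_1$.

As $V^{\ell_1}$ is finite dimensional, there is $\ell_2\geq\ell_1$ such that $V^{\ell_1}\to V^{\ell_2}$ and $V^{\ell_1}\to V$ have the same kernel. Let $L\geq C\ell_2$ and suppose that $\bar Qa=0$. Then $\iota Qa=0$ in $V^{\ell_2}$. Applying $P$ gives $\iota a=0$ in $A^{C\ell_2}$, so $a=0$ by (\ref{stable}).
\end{proof}

\section{Cylindrical contact homology of a pseudo-Anosov map}\label{appl}

By Theorem \ref{compare}, $HC_g(M,\xi)=0$ when $\deg g\leq0$. Fix a class $g$ of degree $k>0$. We are free to choose a suspension form adapted to $g$.

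\subsection{Smoothing the monodromy}

We use an equivariant version of Cotton-Clay's smoothing \cite{CC}. The map $\phi_0$ preserves the area form of its flat structure. Near a $p$-pronged singular point let $(\varrho,\vartheta)$, $\vartheta\in\R/p\pi\Z$, be flat polar coordinates. Put
\[
z=re^{i\theta},\qquad r=\sqrt{p/2}\,\varrho,\qquad \theta=2\vartheta/p .
\]
We take $z$ as a smooth chart. In it the area form is $r\,dr\wedge d\theta$. With respect to these charts, $\phi_0$ is the time one map of the Hamiltonian
\[
H=\frac{\log\Lambda}{p}\,r^2\sin p\theta,
\]
followed by a rotation through a multiple of $2\pi/p$.

Given a small $r_0>0$, choose a smooth function $h(r)$ with $h'>0$ for $r>0$, equal to $r^p$ near $0$ and to $(\log\Lambda)r^2/p$ for $r\geq r_0$. Choose also a bump function $\zeta(r)$, equal to 1 near 0 and supported in $r<r_0$. For small $\kappa\in\R$ put
\[
H_\kappa:=h(r)\sin p\theta+\kappa\,\zeta(r)r^2 .
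\]
This function is smooth and invariant under rotation by $2\pi/p$. Near the origin it equals $\mathrm{Im}\,z^p+\kappa|z|^2$.

Replace $H$ by $H_\kappa$ at every singular point, using the same function along each orbit. We obtain an area preserving diffeomorphism $\varphi_\kappa$ isotopic to $\phi_0$, and hence a suspension form $\Omega_\kappa$ on $M$ depending smoothly on $\kappa$. The map $\varphi_\kappa$ agrees with $\phi_0$ outside discs whose radii tend to zero with $r_0$. In particular $\varphi_0\to\phi_0$ uniformly as $r_0\to0$.

\begin{lem}\label{orbits}
Choose $r_0$ small, and then $\kappa\neq0$ small, both depending on $k$. If $g$ is not the class of a closed orbit of $\psi$, the suspension of $\varphi_\kappa$ has no orbit in the class $g$. If $g=[\gamma^m]$, its orbits in the class $g$ are nondegenerate and are as follows.
\begin{enumerate}
\item If $p=2$, there is only $\gamma^m$. It is bad exactly when $q=2$ and $m$ is even.
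\item If $p\geq3$ and $q\nmid m$, there is only $\gamma^m$, and it is good.
\item If $p\geq3$ and $q\mid m$, there are $\gamma^m$ and $p/q$ further orbits, all good. In a trivialization independent of $\kappa$, the further orbits have index $0$, and $\gamma^m$ has index $1$ for one sign of $\kappa$ and $-1$ for the other.
\end{enumerate}
\end{lem}

\begin{proof}
First let $\kappa=0$. For small $r_0$, every fixed point of $\varphi_0^k$ is close to one of the finitely many fixed points of $\phi_0^k$. Near the regular ones the two maps agree.

Near a singular fixed point, $\varphi_0^k$ is the time $k$ map of $H_0$ followed by a rotation through a multiple of $2\pi/p$. The flow of $H_0$ preserves each of the $2p$ rays $\{\sin p\theta=0,\ r>0\}$ and each open sector between them. The function $r$ is strictly monotone on each ray, and $\theta$ is strictly monotone along trajectories in each sector. A nontrivial rotation of the above kind moves every ray and every sector. So the origin is the only fixed point there. We conclude that $\varphi_0^k$ and $\phi_0^k$ have the same fixed points.

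For small $\kappa$, every closed orbit of degree $k$ is thus close to a closed orbit of $\psi$ of degree $k$, and freely homotopic to it. The classes of the latter are distinct. This proves the first assertion and reduces the rest to a neighborhood of $\gamma$.

A regular orbit $\gamma$ is unchanged. It is positive hyperbolic if $q=1$ and negative hyperbolic if $q=2$. This gives (1).

Let $p\geq3$. Near a point of $\gamma$, the map $\varphi_\kappa^k$ is the time $k$ map of $H_\kappa$ followed by the $m$-th power of a rotation of order $q$. The Hessian of $H_0$ vanishes at the origin. For $\kappa\neq0$ the orbit $\gamma$ is elliptic, so all its iterates are good. If $q\nmid m$, then $d\varphi_0^k$ at the origin is a nontrivial rotation. The origin is then nondegenerate and remains the only nearby fixed point for small $\kappa$. This gives (2).

If $q\mid m$, the fixed points in question lie on $k$-periodic trajectories of $H_\kappa$ which stay near the origin. There the Hessian is small, so these trajectories are constant \cite{Yo}. The critical points of $r^p\sin p\theta+\kappa r^2$ are the origin and the $p$ points with
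\[
\sin p\theta=-\mathrm{sgn}\,\kappa,\qquad r^{p-2}=2|\kappa|/p .
\]
These $p$ points are nondegenerate saddles. The origin is a nondegenerate minimum or maximum, according to the sign of $\kappa$.

The rotation of order $q$ permutes the saddles freely. They therefore give $p/q$ simple orbits, each positive hyperbolic. The $(m/q)$-th iterates of these orbits lie in the class $g$ and are good. Use the trivialization given by the charts $z$. In it the linearized flows are those of $H_\kappa$ at critical points with small Hessian. So the saddles have index $0$ and the origin has index $\pm1$, with sign determined by that of $\kappa$. This gives (3).
\end{proof}

\subsection{Computing $HC(M,\xi)$}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{compare} to $\Omega_\kappa$. If $g$ is not the class of a closed orbit of $\psi$, the complex is zero. In cases (1) and (2) of Lemma \ref{orbits} it has at most one generator, and the stated formula follows. (For $p=2$ and $q\mid m$, the number $p/q-1$ is 1 if $q=1$ and 0 if $q=2$.)

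In case (3), apply Theorem \ref{compare} to both $\Omega_\kappa$ and $\Omega_{-\kappa}$, with one value of $\delta$ small enough for both. One of the two complexes lies in degrees $\{0,1\}$ and the other in degrees $\{0,-1\}$. Both compute the graded space $HC_g(M,\ker\alpha_\delta)$. Hence this space lies in degree $0$. Its dimension is then the Euler characteristic of either complex, which is $p/q-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
By Theorem \ref{main}, $\dim HC_{[\gamma]}\geq1$ for every simple closed orbit $\gamma$ of $\psi$. Also $\dim HC_g$ is bounded by the largest number of prongs. Each simple orbit has at most $k$ iterates of degree at most $k$. The limit now follows from the growth rate of the closed orbits of $\psi$.

For the action bound, choose one area preserving representative of $\phi$ all of whose periodic points are nondegenerate. Such maps are generic \cite{R}. The form $\alpha$ and the constant $C$ in Theorem \ref{compare} then serve for all $g$ at once. So $HC_g^{2C\deg g}(\alpha)\to HC_g(\alpha)$ is onto whenever $\deg g>0$. By Proposition \ref{inv} the same holds, with another constant, for any nondegenerate hypertight form defining $\xi$.

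The image of $HC^\ell\to HC$ therefore contains $HC_g$ for all $g$ with $\deg g$ at most a fixed multiple of $\ell$. This gives an exponential lower bound on its rank. The degree of a Reeb orbit is at most a constant times its action, which gives an exponential upper bound.
\end{proof}

\subsection{Orbits of arbitrary Reeb flows}

\begin{proof}[Proof of Corollary \ref{forcing}]
We use the neck stretching argument of \cite{A}. Let $\alpha$ and $C$ be as in Theorem \ref{growth}. Write $\beta=f\alpha$ with $0<a<f<b$, and suppose first that $\beta$ is nondegenerate. Put $g=[\gamma]$. By Theorems \ref{main} and \ref{growth}, some cycle of action at most $C\deg g$ is nonzero in $HC_g(\alpha)$.

Consider the cobordism $([a,b]\times M,d(r\alpha))$. The class $g$ is primitive, so every holomorphic cylinder in this class is somewhere injective. For generic $J$ on the completed cobordism, counting these cylinders defines a chain map. It is chain homotopic to the map for a cylindrical $J$, which is the identity. Hence for every generic $J$ there is a cylinder in the class $g$ whose positive end has $b\alpha$-action at most $bC\deg g$.

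Stretch the neck along the hypersurface $\{r=f\}$. By SFT compactness \cite{BEHWZ} these cylinders converge to a genus zero building with one positive and one negative end. Its components form a tree. By exactness each component has a positive puncture, and so exactly one. The path in the tree from the positive end to the negative end crosses the neck, and therefore passes through a Reeb orbit of $\beta$. The corresponding breaking circle is homotopic to the core of the original cylinder, so this orbit lies in the class $g$. By Stokes' theorem its action is at most $bC\deg g$.

For general $\beta$, approximate $f$ in $C^\infty$ by functions between $a$ and $b$ that give nondegenerate forms. The resulting orbits lie in the class $g$ and satisfy the same action bound. A subsequence converges to a Reeb orbit of $\beta$ in that class. Thus we may take $C_\beta=bC$.
\end{proof}

\end{document}
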